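# CLASSIFICATION OF IRREVERSIBLE MECHANICAL SYSTEMS WITH A QUADRATIC INTEGRAL ON CLOSED SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth mechanical systems on closed Riemannian surfaces that have nonzero gyroscopic (magnetic) forces and a second integral quadratic in the velocities. Unless such a system has a linear integral, it is real analytic and belongs to one of four explicit finite-dimensional families, two on the sphere and two on the torus. Systems of the first type are built from a conic and a cubic, and those of the second from a polynomial of degree at most five.

The conditions on the parameters are necessary and sufficient, and no ansatz is imposed on the metric, the potential or the field. As consequences we describe the quadratically integrable magnetic geodesic flows on the sphere and the systems on the projective plane.

## 1 Introduction

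### 1.1 Historical

For reversible systems, a quadratic integral means separation of variables. The metrics on closed surfaces that admit one were classified by Kolokoltsov [1] and by Babenko and Nekhoroshev [2]; see also [3]. They depend on arbitrary functions.

With gyroscopic forces the conditions become nonlinear and overdetermined. Plane cases were found by Dorizzi, Grammaticos, Ramani and Winternitz [4]. Curved metrics were studied by Yehia [5] and by Ferapontov and Fordy [6]. Yehia's atlas [7] lists 41 families, obtained by trying particular solutions, and does not claim to be complete. Marikhin and Sokolov [8] found further families and stated the completeness of their three classes as a hypothesis. The description of such systems appears among the open problems of [9].

These lists are local. The closest global results known to us treat two special situations. Agapov, Bialy and Mironov [10] proved that on the torus, with no potential, a quadratic integral forces a linear one. Veselov and Ye [11] treated a constant magnetic field and extended two families to the sphere.

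The present paper settles the global problem for arbitrary fields and potentials. The local formulas are not claimed as new. Our second type corresponds to Tables I and IV of [7] and Class 1 of [8]. Our first type corresponds to Classes 2 and 3 of [8], where a cubic cut by straight lines already appears, together with the degenerate conics that give Systems 1, 2, 19 and 20 of [7]. The function $\psi$ below is due to Yehia, and the key property of the function $R$ is Proposition 1 of [8]. Since completeness is only conjectured there, we prove the local statement that we need. The contribution is the Theorem of §2.3.

### 1.2 Formulation of the problem

Let $M$ be a closed connected oriented surface with metric $g$, potential $V$ and magnetic field $B$, all of class $C^\infty$. The energy is $H=\frac12g(v,v)+V$. A *quadratic integral* is a smooth function $K$, of degree at most two in the velocities, that is conserved on all energy levels and is not of the form $c_1H+c_2$.

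The quadratic part of $K$ is a Killing tensor. If it is proportional to $g$, the factor is constant and some $K-cH$ is a linear integral. Otherwise the classification of [1–3] applies. After changing the sign of $K$ if necessary, it gives coordinates $\zeta=\xi+i\eta\in\mathbb C$ in which

$$g=\Lambda(d\xi^2+d\eta^2),\qquad \Lambda=\lambda(\xi)-\mu(\eta),\qquad K=\frac{\mu p^2+\lambda q^2}{2\Lambda}-\beta p-\alpha q+W,\tag{1}$$

where $p=\Lambda\dot\xi$ and $q=\Lambda\dot\eta$. One of three cases occurs.

- **(T)** $M$ is the quotient of the plane by a lattice of translations.
- **(S4)** $M$ is a sphere, the quotient of the plane by $\zeta\mapsto-\zeta$ and the translations by $2T_1$ and $2iT_2$. The zeros of $\Lambda$ are exactly the points $\zeta_0\in T_1\mathbb Z+iT_2\mathbb Z$, and $(\zeta-\zeta_0)^2$ is a local coordinate on $M$ at each of them.
- **(S2)** $M$ is a sphere of revolution, and the plane covers the complement of the poles. Here $\xi$ is proportional to the longitude, $\lambda$ is constant, and $\Lambda\to0$ as $\eta\to\pm\infty$.

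Put $\Omega=\Lambda B$, so that the gyroscopic terms in $\dot p$ and $\dot q$ are $-\Omega\dot\eta$ and $\Omega\dot\xi$. Collecting powers of $p,q$ in $\dot K=0$ gives

$$\alpha_\eta=\beta_\xi=\frac{\alpha\mu'-\beta\lambda'}{2\Lambda},\qquad \Omega=\alpha_\xi+\beta_\eta,\tag{2}$$

$$W_\xi=\mu V_\xi+\alpha\Omega,\qquad W_\eta=\lambda V_\eta-\beta\Omega,\qquad \beta V_\xi+\alpha V_\eta=0.\tag{3}$$

By (2) the form $d\psi=\Lambda(\alpha\,d\xi-\beta\,d\eta)$ is closed. The linear part of $K$ is $\psi_\eta\dot\xi-\psi_\xi\dot\eta$, so it is smooth on $M$ exactly when $d\psi$ is.

Introduce a parameter $s$ and put

$$w^2=(s-\lambda)(s-\mu),\qquad \theta_s=(s-\mu)\psi_\xi\,d\xi+(s-\lambda)\psi_\eta\,d\eta,$$

$$R=sV-W-\frac{\Lambda\alpha^2}{2(s-\lambda)}-\frac{\Lambda\beta^2}{2(s-\mu)}.\tag{4}$$

For large $s$, $R$ is the minimum of $sH-K$ over the velocities, and hence a bounded function on $M$. The letter $d$ always means the differential at fixed $s$.

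A system is determined by $\lambda,\mu,d\psi$ and $R$. The field comes from (2), and $V$ and $-W$ are the coefficients of $s$ and $1$ in the expansion of $R$ at $s=\infty$.

## 2 The basic cases

### 2.1 The first type

Let $Q(s,t)$ and $C(s,t)$ be real polynomials of degrees at most 2 and 3. The regular part of the conic $Q=0$ consists of trajectories $\gamma(u)$ of the field $Q_t\partial_s-Q_s\partial_t$. An *arc* is a piece of a trajectory between two consecutive zeros of $C\circ\gamma$, both simple.

Take an arc $\Gamma_1$ with $C<0$ inside it and an arc $\Gamma_2$ with $C>0$ inside it. Let $P_1=\gamma_1(u_1(\xi))$ and $P_2=\gamma_2(u_2(\eta))$ oscillate along them according to

$$u_1'^2=-2C(P_1),\qquad u_2'^2=2C(P_2).\tag{5}$$

Let $\lambda,\mu$ be the $s$-coordinates of $P_1,P_2$. Let $t=\ell(s)=\ell_0+\ell_1s$ be the line through these points, or the tangent if they coincide. Then $Q(s,\ell(s))=\kappa w^2$ with $\kappa$ independent of $s$. We require $\kappa>0$ throughout and set

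$$d\psi=\kappa^{-3/2}d\ell_1,\qquad R=\frac{C(s,\ell(s))}{Q(s,\ell(s))}.\tag{6}$$

**Family I (torus).** The arcs satisfy $\min_{\Gamma_1}s>\max_{\Gamma_2}s$.

**Family I (sphere).** The arcs have a common end $P_0$ with $Q_t(P_0)\ne0$. Moreover $s>s(P_0)$ on the rest of $\Gamma_1$, and $s<s(P_0)$ on the rest of $\Gamma_2$. Both oscillations start at $P_0$, and $M$ is as in (S4), with $T_i$ the least period of $u_i$.

### 2.2 The second type

Here $F(s)=\sum_{j=0}^5a_js^j$ is a real polynomial and

$$\lambda'^2=F(\lambda),\quad \lambda''=\tfrac12F'(\lambda),\qquad \mu'^2=-F(\mu),\quad \mu''=-\tfrac12F'(\mu).\tag{7}$$

We give five pairs $(\psi_i,\Psi_i)$. With arbitrary constants $J_i$, put

$$\psi=\sum J_i\psi_i,\qquad \Psi=\sum J_i\Psi_i,\qquad R=-\frac{F\Psi^2}{8w^2}+r(s).\tag{8}$$

The rational function $r$ has constant coefficients and is chosen in §3.3. It affects $V$ and $W$ only by additive constants. We write $w_\nu=\sqrt{(\nu-\lambda)(\nu-\mu)}$.

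**Family II (sphere).** Let $a\ge b>c$ and

$$F=(a-s)(s-b)(s-c)f(s),\qquad \deg f\le2,\qquad f>0\text{ on }[c,a].$$

On the unit sphere $|X|=1$ with round metric $g_0$, let $L$ be the compression of $\mathbf A=\operatorname{diag}(a,b,c)$ to the tangent plane. Its eigenvalues $\lambda\ge\mu$ are the sphero-conical coordinates. The metric is

$$g=4g_0\big(f(L)^{-1}\cdot\,,\cdot\big),$$

which has the form (1), (7). For $i=1,2,3$ put $\psi_i=X_i$ and $\Psi_i=X_i/(s-\mathbf A_{ii})$. The other two pairs are listed in Table I. For complex roots take $J_5=\bar J_4$.

| $f$ | $\psi_4,\ \psi_5$ | $\Psi_4,\ \Psi_5$ | $V$ |
|---|---|---|---|
| two roots $\nu\ne\nu'$ | $w_\nu,\ w_{\nu'}$ | $\frac{w_\nu}{s-\nu},\ \frac{w_{\nu'}}{s-\nu'}$ | $-\frac18a_5\psi^2$ |
| double root $\nu$ | $w_\nu,\ \partial_\nu w_\nu$ | $\frac{w_\nu}{s-\nu},\ \partial_\nu\frac{w_\nu}{s-\nu}$ | $-\frac18a_5\psi^2$ |
| degree 1, root $\nu$ | $w_\nu,\ \lambda+\mu$ | $\frac{w_\nu}{s-\nu},\ 2$ | $-\frac12a_4J_5\psi$ |
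| constant | $\lambda+\mu,\ \Lambda^2$ | $2,\ 8s-4(\lambda+\mu)$ | $-2a_3J_5\psi$ |

*Table I*

**Family II (torus).** Let

$$F=a_5\prod_{i=1}^5(s-r_i),\qquad a_5<0,\qquad r_1\le r_2<r_3<r_4\le r_5.$$

Let $\lambda$ oscillate over $[r_4,r_5]$ and $\mu$ over $[r_1,r_2]$. Take for $\psi_i$ a real analytic square root of $|(r_i-\lambda)(r_i-\mu)|$, with two exceptions.

- If $r_4=r_5$, then $\lambda$ is constant and $\psi_4+i\psi_5=\sqrt\Lambda\,e^{ik\xi}$, where $k^2=-F''(r_4)/8$.
- If $r_1=r_2$, then $\mu$ is constant and $\psi_1+i\psi_2=\sqrt\Lambda\,e^{ik\eta}$, where $k^2=F''(r_1)/8$.

In all cases $\Psi_i=\psi_i/(s-r_i)$ and $V=-\frac18a_5\psi^2$.

### 2.3 Classification

**Theorem.** *Suppose that a smooth system with $B\not\equiv0$ on a closed oriented surface has a quadratic integral $K$ and no linear integral. Then, up to an isometry, additive constants in $V$ and $K$, and the sign of $K$, it belongs to one of the two sphere families, or it is the quotient of a member of one of the two torus families by a lattice of periods.*

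*Conversely, every member of the four families is a real analytic system on its surface, and $K$ is a quadratic integral of it.*

Section 3 proves the converse. Sections 4 and 5 prove the direct statement.

## 3 Integrability of the basic cases

### 3.1 General considerations

**Lemma 1.** *The equations for $\alpha_\eta,\beta_\xi$ in (2) hold if and only if $\theta_s/w^3$ is closed for all $s$. Given (2), and where $\alpha\beta\ne0$, equations (3) are equivalent to $dR\wedge\theta_s=0$ for all $s$.*

*Proof.* Closedness reads

$$(s-\mu)(\Lambda\alpha)_\eta+(s-\lambda)(\Lambda\beta)_\xi+\tfrac12\Lambda(\alpha\mu'+\beta\lambda')=0.$$

This is linear in $s$, and its values at $s=\lambda$ and $s=\mu$ are the two equations.

The kernel of $\theta_s$ is spanned by $D_s=\beta(s-\lambda)\partial_\xi+\alpha(s-\mu)\partial_\eta$. From (2) we have $(\Lambda\alpha^2)_\eta=-\alpha\beta\lambda'$ and $(\Lambda\beta^2)_\xi=\alpha\beta\mu'$. It follows that $D_s$ sends the sum of the two pole terms of (4) to $-\Lambda\alpha\beta\Omega$. Hence

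$$D_sR=w^2(\beta V_\xi+\alpha V_\eta)+\beta(s-\lambda)(\mu V_\xi+\alpha\Omega-W_\xi)+\alpha(s-\mu)(\lambda V_\eta-\beta\Omega-W_\eta).\qquad\square$$

Consider a solution of (2), (3) on an open set where $\alpha\beta\ne0$. By Lemma 1 we can define $Y$ and $Z$ successively by

$$dR=Y\,\theta_s/w^3,\qquad dY=Z\,\theta_s/w^3,\tag{9}$$

and then $dZ\wedge\theta_s=0$. The function $N=wY=R_\xi(s-\lambda)^2(s-\mu)/(\Lambda\alpha)$ is a polynomial $\sum_{j\le4}n_js^j$. The second equation of (9) reads

$$(s-\lambda)N_\xi=\Lambda\alpha Z-\tfrac12\lambda'N,\qquad (s-\mu)N_\eta=-\Lambda\beta Z-\tfrac12\mu'N,\tag{10}$$

so $Z$ is a polynomial in $s$ of degree at most 5.

Comparing the poles in $dR=N\theta_s/w^4$ gives

$$N(\lambda)=-\tfrac12\Lambda\alpha\lambda',\quad N(\mu)=-\tfrac12\Lambda\beta\mu',\quad N_s(\lambda)=-(\Lambda\alpha)_\xi,\quad N_s(\mu)=-(\Lambda\beta)_\eta.\tag{11}$$

Evaluate (10) and its $s$-derivative at $s=\lambda,\mu$, and use (11) together with the derivatives of its first two equations. This gives

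$$\lambda'^2=-4Z(\lambda),\quad\lambda''=-2Z_s(\lambda),\qquad\mu'^2=4Z(\mu),\quad\mu''=2Z_s(\mu).\tag{12}$$

Equations (11) also give $\Lambda\Omega=2[N(\lambda)-N(\mu)]/\Lambda-N_s(\lambda)-N_s(\mu)$. This identity and the leading term of $dR$ at $s=\infty$ yield

$$B=-n_3-2(\lambda+\mu)n_4,\qquad dV=n_4\,d\psi.\tag{13}$$

### 3.2 The first type

At $P_1$ we have $Q_s+\ell_1Q_t=\kappa\Lambda$, and at $P_2$ this expression equals $-\kappa\Lambda$. Differentiating the conditions that $P_1,P_2$ lie on $\ell$ therefore gives

$$d\ell=-\kappa\,[(s-\mu)\,du_1+(s-\lambda)\,du_2].\tag{14}$$

By (6),

$$\Lambda\alpha=-u_1'/\sqrt\kappa,\qquad \Lambda\beta=u_2'/\sqrt\kappa,\qquad \theta_s/w^3=Q(s,\ell)^{-3/2}d\ell.\tag{15}$$

The last form is closed, and clearly $dR\wedge\theta_s=0$. The residues of $R$ are $C(P_1)/(\kappa\Lambda)$ and $-C(P_2)/(\kappa\Lambda)$. By (5) they are those prescribed in (4). So $K$ is an integral by Lemma 1, and $N=\kappa^{-1/2}(C_tQ-CQ_t)$ evaluated on the line.

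In the torus family all data are analytic and doubly periodic.

In the sphere family they are invariant under the group in (S4), so only the branch points need checking. Near $\zeta=0$, equations (5) give $u_1=\varphi(\xi^2)$ and $u_2=\varphi(-\eta^2)$ with one analytic function $\varphi$, where $\varphi'(0)\ne0$. An analytic symmetric function of $\xi^2$ and $-\eta^2$ is analytic in $\xi^2-\eta^2$ and $\xi^2\eta^2$, and hence in the real and imaginary parts of $z=\zeta^2$.

The functions $\ell_0,\ell_1,\kappa,\lambda+\mu,\lambda\mu$ and $\Lambda/|z|$ are of this kind, and the last is positive. So $g,d\psi,V,W$ and $N$ are analytic, and $B$ is analytic by (13). The quadratic part of $K$ equals

$$\tfrac12(\lambda+\mu)(H-V)-\tfrac14\operatorname{Re}(p-iq)^2.$$

It is analytic because $(p-iq)^2=4z(p_x-ip_y)^2$ for $z=x+iy$.

### 3.3 The second type

Every listed pair satisfies

$$(s-\lambda)\Psi_\xi+\tfrac12\lambda'\Psi=\psi_\xi,\qquad(s-\mu)\Psi_\eta+\tfrac12\mu'\Psi=\psi_\eta.\tag{16}$$

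For $\Psi=\psi/(s-\nu)$ these reduce to $(\nu-\lambda)\psi_\xi+\frac12\lambda'\psi=0$ and its analogue in $\eta$. They hold for multiples of $w_\nu$, and also for $\sqrt\Lambda\,m(\xi)$ with any function $m$ when $\lambda\equiv\nu$. The case $\mu\equiv\nu$ is symmetric.

The $X_i$ are of these forms. If $a>b$, they are multiples of $w_a,w_b,w_c$. If $a=b$, then $X_3$ is a multiple of $w_c$, and $X_1+iX_2$ is a multiple of $\sqrt\Lambda\,e^{ik\xi}$ with $k^2=-F''(a)/8$. The remaining pairs follow by differentiation in $\nu$ or by substitution.

Equations (16) say that $d(\Psi/w)=\theta_s/w^3$. Put $Z=-F/4$. Then $N=Z\Psi$ is a polynomial of degree at most 4, and $\hat R=Z\Psi^2/(2w^2)$ satisfies $d\hat R=N\theta_s/w^4$.

This differential is $O(s)$ at infinity and has no poles other than $\lambda,\mu$. So the terms of $\hat R$ of degree at least 2 at infinity, and its principal parts at all other poles, are constant. We cancel them by $r(s)$. It remains to check the residues.

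- If $\lambda$ is not constant, (16) gives $\Psi(\lambda)=2\psi_\xi/\lambda'$. By (7) the residue at $\lambda$ is then $-\psi_\xi^2/(2\Lambda)$, as (4) requires.
- If $\lambda$ is constant, the $\xi$-dependent part of $\psi$ is $\sqrt\Lambda\,m(\xi)$ with $m''=-k^2m$. The residue is $k^2m^2/2=\text{const}-\psi_\xi^2/(2\Lambda)$, and the constant goes into $r(s)$.

The pole at $\mu$ is treated in the same way. By Lemma 1, $K$ is an integral for generic $J$, and hence for all $J$ by continuity. The listed potentials follow from (13).

The coefficients of $N$ and $w^2$ are analytic on $M$, and hence so are $B,V,W$. On the sphere the quadratic part of $K$ is $\frac12g((\operatorname{tr}L-L)v,v)$, which is also analytic. This proves the converse part of the Theorem.

## 4 Solving the equations

### 4.1 The case $\alpha\beta\equiv0$

If $\alpha\equiv\beta\equiv0$, then $B\equiv0$. Otherwise suppose, say, that $\beta\ne0$ at a point whose horizontal line avoids the zeros of $\Lambda$.

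Wherever $\beta\neq0$ we have $\alpha=0$, so (2) gives $\beta_\xi=0$ and $\lambda'=0$. Thus $\beta$ is constant along the whole line, and $\lambda$ is constant. If $\alpha$ were nonzero somewhere, it would likewise be nonzero along a vertical line, which crosses the horizontal one. Hence $\alpha\equiv0$ and $\beta=\beta(\eta)$.

Eliminating $W$ from (3) gives $(\Lambda V_\xi)_\eta=0$. Since $V_\xi=0$ on the horizontal line, $V_\xi\equiv0$. So $\partial_\xi$ is a symmetry of the system, and $p+\beta$ is a linear integral on $M$.

From now on we assume $\alpha\beta\not\equiv0$.

### 4.2 The local solution

Let $U$ be a convex open set on which $\alpha\beta\ne0$. Let $\mathcal A_e$ be the space of polynomials $h$ in $s$, of degree at most $e$ and with smooth coefficients on $U$, such that $dh\wedge\theta_s=0$. Put $\mathcal A=\bigcup_e\mathcal A_e$. The next lemma is a form of Bol's bound on the rank of a web [12].

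**Lemma 2.** *We have $\dim\mathcal A_e\le\frac12(e+1)(e+2)$. An element of $\mathcal A$ that vanishes on an open set is zero. In particular $\mathcal A$ is an integral domain.*

*Proof.* Write $\theta_s=s\theta^{(1)}-\theta^{(0)}$. The two forms are linearly independent.

Suppose that the $(j-1)$-jet of $h$ vanishes at a point. Its Taylor term of degree $j$ is killed by the field $D_s$ frozen at that point. So this term is $c(s)\theta_s^{\,j}$, where $c$ is a polynomial of degree at most $e-j$.

For $j=e+1$ there are no such terms. Thus the differentiated equations express all derivatives of order $e+1$ linearly through lower ones. By uniqueness for ordinary differential equations, $h$ is determined by its $e$-jet at one point. The admissible jets span at most $\sum_{j=0}^e(e+1-j)$ dimensions. $\square$

Call an element of $\mathcal A$ *constant* if it does not depend on the point of $U$.

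**Proposition 3.** *If $Z$ is not constant, the system on $U$ is given by (5), (6) for some $Q$ and $C$, where $u_1,u_2$ are local solutions of (5).*

*Proof. Step 1: reduction.* There is a unique form $\omega$ with $d\theta_s=\omega\wedge\theta_s$ for all $s$. A nonconstant $h\in\mathcal A_1$ has $dh=\rho\,\theta_s$ with $\rho$ independent of $s$, and so $\omega=-d\log|\rho|$ where $\rho\neq0$.

We will find such an $h$ on some disc inside any given disc of $U$. This will prove that $d\omega=0$ on $U$. By Lemma 2, $Z$ stays nonconstant when we shrink the disc.

*Step 2: the curve of first integrals is a line.* By (11) and (12), the function $E=Y^2-2ZR$ has no poles at $\lambda,\mu$, so it is a polynomial in $s$. By (9), $dE=-2R\,dZ$. Hence $E\in\mathcal A$.

For any $h\in\mathcal A$, the number of monomials $s^iZ^jh^l$ in $\mathcal A_e$ grows like $e^3$. By Lemma 2, $h$ is therefore algebraic over $\mathbb R(s,Z)$. So the integral closure $\mathcal O$ of $\mathbb R(s)[Z,E]$ is the coordinate ring of a smooth affine curve $\mathcal C$ over $\mathbb R(s)$.

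Shrink the disc so that a common denominator of $\mathcal O$ is a nonzero polynomial at every point. Each point of the disc then gives a rational point of $\mathcal C$, so $\mathcal C$ is geometrically connected. Any element of $\mathcal O$, multiplied by a suitable polynomial in $s$, is integral over $\mathbb R[s,Z,E]$, and so takes polynomial values. Thus $\mathcal O\subset\mathbb R(s)\mathcal A$.

A regular 1-form $\sum h_i\,d\tilde h_i$ on $\mathcal C$ is closed on the disc, because all the differentials are multiples of $\theta_s$. It therefore has a primitive in $\mathbb R(s)\mathcal A$. This primitive is algebraic over the function field of $\mathcal C$, and taking its trace shows that the form is exact on $\mathcal C$.

Hence the first de Rham cohomology of $\mathcal C$ vanishes. Its dimension is twice the genus, plus the number of points at infinity, minus one. So $\mathcal C$ is the affine line: $\mathcal O=\mathbb R(s)[t]$ with $t\in\mathcal A$. The functions $R=-dE/(2\,dZ)$ and $Y^2=E+2ZR$ lie in $\mathbb R(s,t)$.

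*Step 3: the degree of $t$.* Choose the subdisc and the generator $t$ so that the degree $\delta$ of $t$ in $s$ is least. If $\delta=1$ we have found $h$, so suppose $\delta\ge2$.

Neither the leading coefficient of $t$ nor any value $t(s_0)$, $s_0\in\mathbb C$, is constant on an open set. Otherwise we could lower $\delta$ by subtracting a real polynomial in $s$ and, in the second case, dividing by the real minimal polynomial of $s_0$.

Two coprime elements of $\mathbb R[s,t]$ have finitely many common zeros. It follows that at a generic point of the disc they give coprime polynomials in $s$. The degrees of these are the weighted degrees, with $s$ of weight 1 and $t$ of weight $\delta$.

By (4), the denominator of $R$ therefore has weight 2 and its numerator has weight at most 3. If the denominator does not contain $t$, then $\lambda,\mu$ are constant, $\theta_s$ is closed, and its primitive serves as $h$. Otherwise $\delta=2$, and we may take the denominator itself as $t$. Then

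$$t=\kappa w^2,\qquad R=r_0(s)+r_1(s)/t,\qquad dt=\rho\,\theta_s,\quad\deg_s\rho\le1.$$

By (9), $tY^2/r_1^2=\rho^2/\kappa^3$. The left side lies in $\mathbb R(s,t)$, and the right side is a polynomial in $s$ of degree at most 2. So it equals $b_0t+b(s)$. Thus $Y^2$ is an affine function of $R$ over $\mathbb R(s)$. Since $d(Y^2)=2Z\,dR$, the polynomial $Z$ is constant, a contradiction.

*Step 4: the formulas.* As $d\omega=0$, there is a function $\kappa>0$ on $U$ such that $\kappa^{3/2}\theta_s=d\ell$ with $\ell\in\mathcal A_1$. By Lemma 2, the monomials $s^i\ell^j$ with $i+j\le e$ form a basis of $\mathcal A_e$.

The form $\theta_s/w^3=(\kappa w^2)^{-3/2}d\ell$ is closed, so $\kappa w^2\in\mathcal A_2$. Then also $\kappa w^2R\in\mathcal A_3$. These two elements define $Q$ and $C$, and (6) holds.

The points $P_1=(\lambda,\ell(\lambda))$ and $P_2=(\mu,\ell(\mu))$ are regular points of the conic, since they are simple zeros of $Q$ on the line. The form of $\theta_s$ shows that they depend only on $\xi$ and only on $\eta$, respectively. Now (14) gives (15), and the residues in (4) give (5). $\square$

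If $Z$ is constant, put $F=-4Z$. Then (12) becomes (7). Equations (2), (10) and (11) express all first derivatives of $(\alpha,\beta,N)$ linearly through these unknowns, with analytic coefficients.

In both cases the system is therefore analytic on $U$. We call its germ a *model of type I* if $Z$ is not constant, and a *model of type II* otherwise.

### 4.3 Continuation over the surface

In a model of type I, (9) and (15) give $Z=(Q^{3/2}\partial_t)^2R$. The expression $(Q^{3/2}\partial_t)^2Q^{-1}=\frac12Q_t^2-QQ_{tt}$ does not depend on $t$. Hence

$$R\ \text{is not of the form}\ r_0(s)+r_1(s)/Q.\tag{17}$$

**Lemma 4.** *On any set where a model of type I agrees with the given system, $P_1$ and $P_2$ are bounded. If the coefficients of $\ell$ are unbounded on this set, then $\deg_tC\le\deg_tQ=2$.*

*Proof.* If $\ell$ is unbounded, then along some sequence $\ell(s)\to\infty$ for all $s$ but at most one. For large fixed $s$ the function $R$ is bounded on $M$, so $\deg_tC\le\deg_tQ$. By (17), $\deg_tQ=2$.

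The functions $\lambda,\mu$ are bounded. So $P_1,P_2$ are bounded if $\ell$ is bounded, and also if $\deg_tQ=2$. $\square$

Let $\mathcal D$ be the plane with the zeros of $\Lambda$ removed.

**Proposition 5.** *The system is analytic on $\mathcal D$, and the equations of a single model hold throughout $\mathcal D$.*

*Proof.* Suppose first that a model has the same infinite jets as the system along a half-open segment whose closure lies in $\mathcal D$. We claim that it extends analytically to the missing end.

For type II, $\lambda$ and $\mu$ are bounded solutions of (7), and the remaining equations are linear, so the claim holds. For type I, Lemma 4 and (5) bound $u_1'$ and $u_2'$. Hence the solutions of $u_1''=-(C\circ\gamma_1)'$ and $u_2''=(C\circ\gamma_2)'$ extend. The coefficient $\kappa$ could vanish at the end only if the line $P_1P_2$ were a component of the conic. This is impossible, because each $P_i$ stays on its own trajectory.

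Now follow a segment in $\mathcal D$ from a point where $\alpha\beta\ne0$. Suppose that the initial model agrees with the system, in all jets, up to a point $m$. By the claim and by continuity they agree at $m$ too. Hence $\alpha\beta$, restricted to the segment, does not vanish to infinite order at $m$.

Just beyond $m$ we therefore have $\alpha\beta\ne0$, and the system is again a model there. By the claim this model extends back to $m$. The two analytic models have the same jets at $m$, so they coincide. Thus the agreement extends along the whole segment. Varying the segment and its initial point proves the proposition. $\square$

## 5 Adapting the solution to a closed surface

Fix a point with $\alpha\beta\neq0$ whose horizontal and vertical lines lie in $\mathcal D$. On the horizontal line, the data of the system are periodic or quasi-periodic, and $\Lambda$ is bounded away from zero. In cases (T) and (S4) the same is true on the vertical line.

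### 5.1 The first type

*Case (S2) does not occur.* Here $\lambda$ is constant while $P_1$ moves. So the conic consists of the line $s=\lambda$ and a non-vertical line that carries $P_2$. Thus $\deg_tQ=1$, and $\ell$ is bounded by Lemma 4. But as $\eta\to\infty$, the point $P_2$ tends to the intersection of the two lines, which differs from $P_1$. Then the slope of $\ell$ tends to infinity, a contradiction.

*The points oscillate on arcs.* On the horizontal line $u_2'$ is a nonzero constant. So $\kappa=u_2'^2/(\Lambda\beta)^2$ is bounded away from zero there. Suppose that $u_1'$ has no zero on a half-line, so that $u_1$ is monotone.

If $u_1$ is bounded, then $u_1'\to0$ and $\alpha\to0$. This is impossible for a nonzero quasi-periodic function.

If $u_1$ is unbounded, the bounded point $P_1$ either runs around an ellipse or tends to the crossing point of a pair of lines. The first is impossible because $C(P_1)\le0<C(P_2)$. The second forces $\kappa\to0$.

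So $u_1$ has turning points in both directions and oscillates on an arc $\Gamma_1$. The same argument applies to $u_2$.

*Case (T).* The inequality $\lambda>\mu$ is exactly the condition defining Family I (torus).

*Case (S4).* Here $\min\lambda=\max\mu=:b$. At a branch point, taken as $\zeta=0$, the function $\Lambda/|z|$ is smooth and positive in $z=\zeta^2$. Restricting it to real $z$ gives

$$\lambda=\chi(\xi^2),\qquad \mu=\chi(-\eta^2),$$

with one smooth function $\chi$ such that $\chi'(0)>0$. Hence $\lambda'^2=\Phi(\lambda)$ and $\mu'^2=-\Phi(\mu)$ near the point, with a single smooth function $\Phi$.

Suppose that $P_1\ne P_2$ at this point. Then $\ell$ is unbounded nearby, so $\deg_tC\le\deg_tQ=2$. After adding to $t$ a linear function of $s$, we can write

$$Q=\varepsilon\,(t^2-h(s)),\qquad C=r_0(s)Q+c_0(s)+t\,c_1(s),\qquad h(b)>0.$$

By (5), $\Phi=-2CQ_t^2$, evaluated at $P_1$ for $s>b$ and at $P_2$ for $s<b$. These two points lie on opposite branches $t=\pm\sqrt h$. So the two functions $h\,(c_0\pm\sqrt h\,c_1)$ have the same Taylor series at $b$. This gives $c_1=0$, contrary to (17).

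Thus $P_1=P_2$ at every zero of $\Lambda$. So the arcs meet the line $s=b$ in a single point $P_0$. Since $C(P_1)\le0\le C(P_2)$, this point is an end of both arcs. From $\lambda''(0)\neq0$ and $u_1'(0)=0$ we get $Q_t(P_0)\ne0$.

The arcs lie on one trajectory and $\kappa>0$ on $\mathcal D$, so the conic is irreducible. Hence $\kappa>0$ for the tangent at $P_0$ as well. The zeros of $\Lambda$ identify $T_1,T_2$ with the least periods of $u_1,u_2$. We obtain Family I (sphere).

### 5.2 The second type

*The metric.* The function $\lambda$ is constant or periodic. In the second case, by (7), it oscillates between two simple roots of $F$.

If $\lambda\equiv\nu$, then $F(\nu)=F'(\nu)=0$, and (10), (11) give

$$(\Lambda\alpha)_{\xi\xi}=\tfrac18F''(\nu)\,\Lambda\alpha.$$

Boundedness on the horizontal line forces $F''(\nu)\le0$.

Suppose that $F''(\nu)=0$. Then $\Lambda\alpha$ is a nonzero constant on this line. The polynomial $N$ is determined by the system, so it too is bounded there, and (10) gives $Z\equiv0$. Then $\lambda,\mu$ and $N$ are constant, and we are in case (T). By (11), $\alpha_\xi$ and $\beta_\eta$ are constant, and hence zero. So $B\equiv0$, which is excluded.

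Thus $F''(\nu)<0$. In cases (T) and (S4) the same reasoning applies to $\mu$, with $F''>0$ at a constant value. The three cases now give the following.

- **(T)** Let $[r_1,r_2]$ and $[r_4,r_5]$ be the ranges of $\mu$ and $\lambda$. They account for four roots of $F$, counted with multiplicity. The polynomial $F$ is positive just to the right of $r_2$ and negative just to the left of $r_4$. So a fifth root lies between them, and $F$ is as in Family II (torus).
- **(S4)** The ranges are $[c,b]$ and $[b,a]$, with $a,b,c$ simple roots. So $F$ is as in Family II (sphere) with $a>b$. The zeros of $\Lambda$ fix the quotient.
- **(S2)** Here $\lambda\equiv a$. The function $\mu$ tends to $a$ at both ends and turns at a simple root $c$. So $F$ is as in Family II (sphere) with $a=b$. The period of $\xi$ is that of the listed sphere, since any other period makes the poles conical.

*The forces.* For these $F,\lambda,\mu$, a solution $(\alpha,\beta,N)$ of the linear system (2), (10), (11) is determined by its seven values at one point. The first two equations of (11) are independent constraints on these values. So the solution space has dimension at most five.

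By §3.3, the five listed pairs give five solutions, with $N=Z\Psi_i$. They are independent because the $\Psi_i$ are. Hence $d\psi$ and $N$ are those of (8) for some $J$. Finally, $dR=N\theta_s/w^4$ determines $V$ and $W$ up to constants. The Theorem is proved. $\square$

## 6 Special cases and interpretations

### 6.1 Position of the known systems

The parabola $Q=t+s^2$ gives $\psi=-(\lambda+\mu)$ with a sextic $F$, the family of [7] that contains Clebsch's case on the round sphere. The pair of parallel lines $Q=s(s-1)$ gives the plane systems of [4].

The parabola $Q=t^2-s$ contains the second family of Veselov and Ye [11]. There the restriction of $C$ to the conic is a quartic in $t$ without a cubic term. The Theorem allows any sextic whose arcs satisfy the stated inequalities.

For $a>b$, the rows of Table I are Cases 23, 24, 30 and 33 of [7]. Case 24 contains the Steklov–Rubanovsky system.

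For an example with an ellipse, take $Q=s^2+t^2-1$. On this circle $-8C$ is an arbitrary trigonometric polynomial $S(\vartheta)$ of degree at most 3. Suppose that $S$ has three consecutive simple zeros in $(0,\pi)$ and is positive between the first two. Then

$$g=(\cos\vartheta_1-\cos\vartheta_2)\left(\frac{d\vartheta_1^2}{S(\vartheta_1)}-\frac{d\vartheta_2^2}{S(\vartheta_2)}\right),\qquad\psi=-\cos\frac{\vartheta_1+\vartheta_2}2$$

belong to an analytic integrable system on the sphere.

On the torus, every Killing field is constant in the coordinates $\xi,\eta$. So no member of the torus families with $\lambda$ and $\mu$ both nonconstant has a linear integral.

### 6.2 Magnetic geodesic flows on the sphere

**Corollary 1.** *The systems on the sphere with $V$ constant, $B\not\equiv0$, a quadratic integral and no linear one lie in Family I with $\deg C\le2$, or in Family II with $\deg f\le1$ and $J_5=0$. All systems in these two subfamilies have constant potential.*

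*Proof.* In Family I, $V=C_3(1,\ell_1)/Q_2(1,\ell_1)$, where $C_3$ and $Q_2$ are the homogeneous parts of degrees 3 and 2. It is constant exactly when $C-VsQ$ has degree at most 2. Subtracting $VsQ$ from $C$ only shifts the potential. In Family II the claim follows from Table I, since $\psi$ is not constant when $B\not\equiv0$. $\square$

For instance, take $a>b>c$, $f=\nu-s$ with $\nu>a$, and $J_5=0$. By (13),

$$g=4g_0\big((\nu-L)^{-1}\cdot\,,\cdot\big),\qquad B=\tfrac14\Big(J_1X_1+J_2X_2+J_3X_3+J_4\sqrt{\det(\nu-L)}\Big).$$

The curvature is $-\frac14[a_3+2(\lambda+\mu)]$, and $\lambda+\mu=\operatorname{tr}\mathbf A-\langle\mathbf AX,X\rangle$ has six isolated critical points. A Killing field would vanish at all six, whereas a nonzero one has only two zeros. So these flows have no linear integral, in contrast with the result of [10] for the torus.

### 6.3 Non-orientable surfaces

A system on a non-orientable surface lifts to the orientation cover, where the Theorem applies.

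**Corollary 2.** *Suppose that a system on the projective plane has a nonzero magnetic field and a quadratic integral, and that its lift has no linear integral. Then it is the quotient by $X\mapsto-X$ of a member of Family II (sphere) with $J_4=J_5=0$. All such members descend to the projective plane.*

*Proof.* The covering involution preserves $\lambda,\mu$ and reverses the orientation, so it changes the sign of $d\psi$.

In Family I it preserves the coordinate directions and the zeros of $\Lambda$. Hence it preserves $u_1,u_2$ and $d\psi$, which is impossible.

In Family II it is an orthogonal map commuting with $\mathbf A$. Having no fixed points, it is $X\mapsto-X$. The functions $1,\psi_4,\psi_5$ are even and linearly independent, so $J_4=J_5=0$.

Conversely, for such $J$ the functions $\psi$ and $B$ are odd while $V$ and $W$ are even. So the system and its integral descend. $\square$

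## 7 Conclusion

On a closed surface, a nonzero magnetic field removes the arbitrary functions of the reversible theory. Apart from systems with a linear integral, only four analytic finite-dimensional families remain. For closed Riemannian surfaces this replaces the open-ended atlas of [7] by a complete list.

The families overlap, and special members have $B\equiv0$ or a linear integral. The Theorem does not cover indefinite metrics, non-compact surfaces, or integrals valid on a single energy level.
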